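# Continuity of Pickands constants, one point at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki, Hashorva and Michna proved that the discrete Pickands constants $H^\delta$ of a general non-negative random field on $\mathbb R^d$ converge to the continuous constant $H^0$ as $\delta\downarrow0$. We give a short, self-contained proof in every dimension. We add the missing points to the grid one at a time and bound the gain from each point in two ways. The proof also gives an explicit error bound, which remains valid for irregular sampling sets.

## 1. The theorem and its background

Let $Z(t)$, $t\in\mathbb R^d$, be a non-negative random field. With the conventions $\sup\emptyset=0$ and $0\mathbb Z^d=\mathbb R^d$, put
$$
m(A)=\mathbb E\sup_{t\in A}Z(t),\qquad f_\delta(T)=m\big([0,T]^d\cap\delta\mathbb Z^d\big).
$$
Distances are measured in the maximum norm. As in [3], $Z$ is separable. We use only the following part of that definition: there is a countable dense set $S$ such that $\sup_U Z=\sup_{U\cap S}Z$ almost surely for every open cube $U$.

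**Theorem** (Dębicki, Hashorva and Michna [3, Theorem 1]). *Let $Z$ be non-negative, separable and stochastically continuous, with $\mathbb EZ(t)=1$ for all $t$ and $f_0(T)<\infty$ for all $T>0$. Suppose that $m(K+x)=m(K)$ for all compact $K\subset\mathbb R^d$ and all $x\in\mathbb R^d$. Then*
$$
H^\delta=\lim_{T\to\infty}T^{-d}f_\delta(T)
$$
*exists and is finite for every $\delta\ge0$, and $\lim_{\delta\downarrow0}H^\delta=H^0$.*

**Previous work.** In the classical case, $Z(t)=\exp(\sqrt2B_\alpha(t)-|t|^{2\alpha})$ with $B_\alpha$ a fractional Brownian motion of Hurst index $\alpha$. There the statement goes back to Pickands [5]; the introduction of [3] discusses a gap in his argument and its later repair. Bisewski and Jasnovidov [1] obtained rates of convergence in that case. For spectral processes of stationary max-stable processes on $\mathbb R$, Dębicki, Engelke and Hashorva [2, Section 2.1] derived the existence of the limits from Fekete's lemma.

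The simplest proof of the full theorem that I know is the one in [3]. It is written out for $d=1$ and has three parts.

1. Fekete's lemma gives the limits.
2. The interval is cut into blocks of length $a_\delta=\delta\lfloor1/\delta\rfloor$, chosen to fit the grid. The total discretisation error is bounded by the sum of the errors on the blocks.
3. A cited theorem says that every dense set is a separability set for a separable, stochastically continuous process. It is used to show that the maxima over the non-nested grids $[0,a_\delta]\cap\delta\mathbb Z$ converge in probability to $\sup_{[0,1]}Z$. Dominated convergence then makes the error on a block tend to zero.

**What is new.** We replace parts 2 and 3 by a single estimate on one point, inequality (3) below. No blocks have to be fitted to the grid, no convergence of grid maxima has to be proved, and no theorem on separability sets is needed. Stochastic continuity is applied only to the pair $Z(0),Z(h)$, and shift invariance only to finite sets. The only outside tools are monotone and dominated convergence.

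The same estimate gives the existence of $H^0$ and the bound
$$
0\le H^0-H^\delta\le\sum_{j\ge1}\min\{c_j,\omega(\delta)\},\qquad \omega(\delta)=\sup_{|h|\le\delta}\mathbb E\big(Z(0)-Z(h)\big)^+ .
$$
Here $(c_j)$ is a summable sequence that does not depend on $\delta$.

Two standard ideas are borrowed. Step 1 below is Fekete's argument, as used in [2, 3]. Step 2 rests on the submodularity of $m$, which is well known in extreme value theory (see, for example, [6]). Summing one-point gains is the usual way to exploit submodularity (see, for example, [4]).

## 2. Proof of the theorem

**Step 1: the limit exists for $\delta>0$.** The grid points of a cube $x+[0,L]^d$ lie in $y+([0,L]^d\cap\delta\mathbb Z^d)$, where $y$ is $x$ rounded up to the grid in each coordinate. So
$$
m\big((x+[0,L]^d)\cap\delta\mathbb Z^d\big)\le f_\delta(L).\tag{1}
$$
Since $Z\ge0$, covering $[0,T]^d$ by such cubes gives $f_\delta(T)\le\lceil T/L\rceil^df_\delta(L)$. Hence $\limsup_{T\to\infty}T^{-d}f_\delta(T)\le\inf_{L>0}L^{-d}f_\delta(L)$, so $H^\delta$ exists and is finite.

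**Step 2: the gain from one point.** The gain from adding a point $t$ to a finite set $A$ is
$$
g(t\mid A)=m(A\cup\{t\})-m(A)=\mathbb E\Big(Z(t)-\sup_AZ\Big)^+ .
$$
By the first expression, the gain is unchanged when $t$ and $A$ are shifted together. By the second, it is non-negative and can only decrease when $A$ grows.

Let $s_1,s_2,\ldots\in[0,1)^d$ list the points of $S$ reduced modulo $\mathbb Z^d$, and set
$$
c_j=g(s_j\mid\{s_1,\dots,s_{j-1}\}),\qquad \omega(\delta)=\sup_{|h|\le\delta}g(0\mid\{h\}).
$$
The partial sums of the $c_j$ telescope to $m(\{s_1,\dots,s_J\})\le f_0(1)$, so $\sum_jc_j<\infty$. The variable $(Z(0)-Z(h))^+$ is at most $Z(0)$ and tends to $0$ in probability as $h\to0$, so $\omega(\delta)\to0$. By dominated convergence for series,
$$
\varepsilon(\delta):=\sum_{j\ge1}\min\{c_j,\omega(\delta)\}\longrightarrow0\qquad\text{as }\delta\downarrow0.\tag{2}
$$

**Step 3: filling in the grid.** Fix $\delta,T>0$ and let $n=\lceil T\rceil+2$. The cube $B=[-1,n-1)^d$ contains $[0,T]^d$ in its interior. Start from $G=B\cap\delta\mathbb Z^d$. In round $j=1,2,\dots$, add the $n^d$ points $k+s_j$, $k\in B\cap\mathbb Z^d$, one at a time.

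When $t=k+s_j$ is added, the current set $A$ already contains $k+s_1,\dots,k+s_{j-1}$. It also contains a grid point within distance $\delta$ of $t$ (round each coordinate of $t$ towards $0$). By the properties of $g$ in Step 2,
$$
g(t\mid A)\le\min\{c_j,\omega(\delta)\}.\tag{3}
$$
So the total gain is at most $n^d\varepsilon(\delta)$. Every point of $S\cap B$ is eventually added, so separability and monotone convergence give
$$
f_0(T)\le m(G)+n^d\varepsilon(\delta).\tag{4}
$$
Now $m(G)\le f_\delta(n)$ by (1), and $f_\delta(T)\le f_0(T)$. Dividing by $T^d$ and using $n/T\to1$, we get
$$
H^\delta\le\liminf_{T\to\infty}\frac{f_0(T)}{T^d}\le\limsup_{T\to\infty}\frac{f_0(T)}{T^d}\le H^\delta+\varepsilon(\delta).
$$
By (2), the two middle terms are finite and equal. Thus $H^0$ exists and is finite, and $0\le H^0-H^\delta\le\varepsilon(\delta)\to0$. $\qquad\blacksquare$

## 3. Irregular sampling

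The block argument of [3] uses the periodicity of the grid, but the derivation of (4) does not. So the same error bound holds for any sufficiently fine sampling set.

**Corollary.** *Let $Z$ be as in the Theorem and let $\delta>0$. Let $\Lambda\subset\mathbb R^d$ be a locally finite set such that every point of $\mathbb R^d$ is within distance $\delta$ of $\Lambda$. Then*
$$
H^0-\varepsilon(\delta)\le\liminf_{L\to\infty}\frac{m(\Lambda\cap[0,L]^d)}{L^d}\le\limsup_{L\to\infty}\frac{m(\Lambda\cap[0,L]^d)}{L^d}\le H^0 .
$$

*Proof.* The upper bound follows from $m(\Lambda\cap[0,L]^d)\le f_0(L)$.

For the lower bound, note that the proof of (4) used only two facts about $G$: it is finite, and every point of $B$ is within distance $\delta$ of it. For large $L$, both hold with
$$
n=\lfloor L-2\delta\rfloor,\qquad T=n-2,\qquad G=(\Lambda\cap[0,L]^d)-(1+\delta,\dots,1+\delta).
$$
By (4) and shift invariance, $m(\Lambda\cap[0,L]^d)\ge f_0(n-2)-n^d\varepsilon(\delta)$. Divide by $L^d$ and let $L\to\infty$. $\qquad\blacksquare$

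The bound $\varepsilon(\delta)$ is not claimed to be sharp. For the classical constants on regular grids, see the rates in [1].
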